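\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\title{A three-term recurrence for the radial MASA in free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
  We give a short proof of the Freslon--Vergnioux estimate for characters and
  coefficients of $O_N^+$, $N\geqslant 3$, and hence of their theorem that the
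  radial subalgebra is a mixing MASA whose spectral measure is equivalent to the
  Lebesgue measure. The estimate follows from a scalar three-term recurrence,
  which also gives the optimal rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

In a free group factor, the sum of the generators and their inverses generates
the radial subalgebra. T.~Pytlik showed that it is maximal abelian \cite{Py} and
F.~R\u{a}dulescu that it is singular \cite{Ra}, see also \cite{SS}. These results
rest on the combinatorics of reduced words. The free orthogonal quantum group
$O_N^+$ of S.~Wang \cite{Wa} has no reduced words, but it has a radial
subalgebra $A\subset L^\infty(O_N^+)$, generated by the irreducible characters
$\chi_l$.

A.~Freslon and R.~Vergnioux proved in \cite{FV} that for $N\geqslant 3$ this
subalgebra is maximal abelian and mixing, and that its spectral measure is
equivalent to the Lebesgue measure on $[-2,2]^2$. They derive all three facts
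from one estimate on coefficients of irreducible representations: if
$\xi\perp\eta$, then
\begin{equation}\label{eq:FV}
  \left|\langle \chi_l u^k_{\xi'\eta'}, u^n_{\xi\eta}\chi_{l'}\rangle\right|
  \leqslant K q^{\max(l,l')},
\end{equation}
where $q+q^{-1}=N$ and $0<q<1$. Their proof of \eqref{eq:FV} is a chain of
approximations using four tools: the asymptotics of partial traces of
Jones-Wenzl projections, a higher weight Wenzl formula, the norm estimates for
intertwiners of \cite{Ve}, and the estimate for products of overlapping
Jones-Wenzl projections of \cite{VV}.

\bigskip

The proof given here needs none of these tools. We write left and right
multiplication by $\chi_1$ as $L+L^*$ and $R+R^*$, where $L$ and $R$ raise the
degree by one. It is enough to treat vectors $x$, $y$ which are killed by $L^*$
and $R^*$, say of degrees $k$ and $n$, with $x$ an eigenvector of $L^*R$. Because
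left and right multiplication commute, the numbers
$\tau_m=\langle L^{m-k}x,R^{m-n}y\rangle$ satisfy an exact three-term recurrence.
It gives
\begin{equation*}
  |\tau_m|\leqslant 2q^2|\tau_{m-1}|+q^4|\tau_{m-2}|,
\end{equation*}
and \eqref{eq:FV} follows since $2q+q^2<1$. A second look at the recurrence shows
that the optimal bound in \eqref{eq:FV} is $K(m+1)q^{2m}$, with $m=\max(l,l')$.

\bigskip

The closest earlier work, besides \cite{FV}, is that of R.~Vergnioux and X.~Wang
\cite{VW}. They construct a quantum version of the basis of \cite{Ra} from
eigenvectors of a rotation map, show that it is a Riesz basis for large $N$, and
combine this with results of \cite{FV} to prove maximal amenability for large
$N$. Our bimodule generators and the vectors $L^ix$, $R^jx$ are essentially
theirs. They also determine the action of $\chi_1$ on their basis, so we claim no
novelty for formulas such as \eqref{eq:LL} and \eqref{eq:RL}. Our contribution is
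to obtain \eqref{eq:RL} formally from \eqref{eq:LL}, and to observe that these
two formulas prove \eqref{eq:FV} for every $N\geqslant 3$, with no control of the
full Gram matrix. Left and right creation operators are a familiar tool for
$q$-Gaussian algebras, see \cite{Ri, PSW}. On the representation spaces of
$O_N^+$ we use the creation operators studied by E.~Habbestad and S.~Neshveyev
\cite{HN}.

\bigskip

Section~\ref{sec:prelim} states the standard facts that we assume.
Section~\ref{sec:creation} contains the commutation relations and
Section~\ref{sec:estimate} the proof of \eqref{eq:FV}. In
Section~\ref{sec:radial} we deduce the properties of $A$, and we close with
remarks on the optimal rate and on other quantum groups of Kac type.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free orthogonal quantum groups}

Fix $N\geqslant 3$ and let $q\in\left]0,1\right[$ satisfy $q+q^{-1}=N$, so that
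$q\leqslant (3-\sqrt5)/2<2/5$. The $*$-algebra $\Pol(O_N^+)$ is universally
generated by the self-adjoint entries of an $N\times N$ unitary matrix $u$. Its
Haar state $h$ is a faithful trace, and $M=L^\infty(O_N^+)$ is the von Neumann
algebra generated in the GNS representation. We write
$\langle x,y\rangle=h(y^*x)$, with associated norm $\|x\|_2$, and $\|x\|$ for the
operator norm.

By \cite{Ba}, the irreducible representations $u^n$, $n\in\N$, are
self-conjugate, with $u^0$ trivial, $u^1=u$ and
\begin{equation*}
  u^l\otimes u^k\simeq u^{|l-k|}\oplus u^{|l-k|+2}\oplus\dots\oplus u^{l+k}.
\end{equation*}
The space $H_n$ of $u^n$ has dimension $d_n=(q^{-n-1}-q^{n+1})/(q^{-1}-q)$. We put
$d_{-1}=0$ and $c_n=d_{n-1}/d_n$. The formula for $d_n$ gives
\begin{equation}\label{eq:dim}
  c_n\leqslant q,\qquad c_{n+1}(N-c_n)=1,\qquad
  d_ad_{b-1}-d_{a-1}d_b=d_{b-a-1}\quad(0\leqslant a\leqslant b).
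\end{equation}

Let $(e_i)$ be the canonical basis of $H_1=\C^N$ and let $t=\sum_i e_i\otimes e_i$.
We realize $H_n$ as the subspace of $H_1^{\otimes n}$ on which $t^*$, applied to
any two consecutive legs, vanishes. The orthogonal projection $P_n$ onto $H_n$ is
the Jones-Wenzl projection. We will use Wenzl's recursion \cite{We} once, in the
linear form of \cite[Eq.~3.8]{FK} (see also \cite[Prop.~3.3]{Mo}):
\begin{equation}\label{eq:wenzl}
  P_{n+1}=\Big(\id+\sum_{l=1}^{n}(-1)^{n+1-l}\frac{d_{l-1}}{d_n}\,
  \id^{\otimes(l-1)}\otimes\, t\otimes\id^{\otimes(n-l)}\otimes\, t^*\Big)(P_n\otimes\id).
\end{equation}

\subsection{Coefficients and characters}

For $X\in\B(H_n)$ put $u^n(X)=(\id\otimes\Tr)(u^n(1\otimes X))$, and let $\Cc_n$
be the space of these elements, which we say have degree $n$. It contains the
coefficients $u^n_{\xi\eta}=u^n(\xi\eta^*)$ and the character $\chi_n=u^n(\id)$.
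We have $\Cc_n^*=\Cc_n$ and, by \cite{Wo},
\begin{equation}\label{eq:schur}
  \Pol(O_N^+)=\bigoplus_{n\geqslant 0}\Cc_n,\qquad
  \langle u^n(X),u^m(Y)\rangle=\delta_{nm}\frac{\Tr(Y^*X)}{d_n}.
\end{equation}

The radial subalgebra is $A=\{\chi_1\}''$. With $\chi_{-1}=0$, the fusion rules
give $\chi_1\chi_n=\chi_{n-1}+\chi_{n+1}$. Hence $\chi_n=U_n(\chi_1/2)$, where
$U_n(\cos\theta)=\sin((n+1)\theta)/\sin\theta$. Note that $|U_n|\leqslant n+1$ on
$[-1,1]$. The characters form an orthonormal basis of $L^2(A)$, so the law of
$\chi_1$ is the semicircle law $\gamma$ on $[-2,2]$ and $A$ is diffuse. We denote
by $\E:M\to A$ the $h$-preserving conditional expectation and by $A^\perp$ its
kernel. By \eqref{eq:schur}, $u^n_{\xi\eta}\in A^\perp$ when $\xi\perp\eta$.

\section{Manipulating the creation operators}\label{sec:creation}

For $x\in\Cc_n$, both $\chi_1x$ and $x\chi_1$ lie in $\Cc_{n-1}\oplus\Cc_{n+1}$,
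where $\Cc_{-1}=0$. Let $Lx$ and $Rx$ be their respective components in
$\Cc_{n+1}$. Multiplication by $\chi_1$ on either side is self-adjoint, so
\begin{equation*}
  \chi_1x=(L+L^*)x,\qquad x\chi_1=(R+R^*)x.
\end{equation*}
These two multiplications commute. Separating degrees, we get
\begin{equation}\label{eq:commute}
  LR=RL,\qquad L^*R^*=R^*L^*,\qquad [R^*,L]=[L^*,R].
\end{equation}
The antiunitary map $x\mapsto x^*$ exchanges $L$ and $R$. Negative powers of $L$
and $R$ are read as $0$.

\subsection{Two consequences of Wenzl's recursion}

For $\zeta\in H_n$ put $S_i\zeta=P_{n+1}(e_i\otimes\zeta)$ and
$T_i\zeta=P_{n+1}(\zeta\otimes e_i)$. On $H_n$ with $n\geqslant 1$ we have
$S_i^*=e_i^*\otimes\id$ and $T_i^*=\id\otimes\, e_i^*$, hence
$\sum_iS_iS_i^*=\sum_iT_iT_i^*=\id$. In this subsection we identify
$X\in\B(H_n)$ with $u^n(X)$. Then $LX$ and $RX$ are the compressions of
$\id\otimes X$ and $X\otimes\id$ to $H_{n+1}$. Computing adjoints with
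\eqref{eq:schur}, we obtain
\begin{align*}
  LX&=\sum_iS_iXS_i^*, & L^*X&=c_n\sum_iS_i^*XS_i,\\
  RX&=\sum_iT_iXT_i^*, & R^*X&=c_n\sum_iT_i^*XT_i.
\end{align*}

Evaluate \eqref{eq:wenzl} at $\zeta\otimes e_j$, where $\zeta\in H_n$ and
$n\geqslant1$, and apply either $P_n\otimes e_i^*$ or $e_i^*\otimes P_n$. Since
$P_n$ kills $t$ on any two consecutive legs, the only surviving term of the sum
is $l=n$ in the first case and $l=1$ in the second. Thus, on $H_n$,
\begin{equation}\label{eq:ST}
  T_i^*T_j=\delta_{ij}-c_nT_iT_j^*,\qquad
  S_i^*T_j=T_jS_i^*+\frac{(-1)^n}{d_n}S_iT_j^*.
\end{equation}
The first relation is the mirror image of one in \cite[Section~1]{HN}. Each of
the two relations yields one lemma.

\begin{lem}\label{lem:LL}
  For $k\geqslant1$, $x\in\Cc_k$ and $i\geqslant 0$ we have
  \begin{equation}\label{eq:LL}
    L^*L^ix=(1-\eps_{k,i})L^{i-1}x+\eps_{k,i}L^iL^*x,\qquad\text{where}\quad
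    \eps_{k,i}=\frac{d_{k-1}d_k}{d_{k+i-1}d_{k+i}}\leqslant q^{2i}.
  \end{equation}
  The same formula holds with $R$ in place of $L$.
\end{lem}

\begin{proof}
  By symmetry we may work with $R$. For $X\in\B(H_n)$ and $n\geqslant1$,
  \eqref{eq:ST} gives
  \begin{equation*}
    R^*RX=c_{n+1}\sum_{i,j}(\delta_{ij}-c_nT_iT_j^*)X(\delta_{ij}-c_nT_jT_i^*)
    =c_{n+1}\big((N-2c_n)X+c_nRR^*X\big).
  \end{equation*}
  By \eqref{eq:dim}, this says that $1-R^*R=c_nc_{n+1}(1-RR^*)$ on $\Cc_n$. Since
  $(1-RR^*)R=R(1-R^*R)$, we can iterate and get, for $i\geqslant 1$,
  \begin{equation*}
    (1-R^*R)R^{i-1}x=\Big(\prod_{n=k}^{k+i-1}c_nc_{n+1}\Big)R^{i-1}(1-RR^*)x.
  \end{equation*}
  The product equals $\eps_{k,i}$ and is at most $q^{2i}$. The case $i=0$ is
  trivial, as $\eps_{k,0}=1$.
\end{proof}

For $k\geqslant1$, put $W_k=\{x\in\Cc_k : L^*x=R^*x=0\}$.

\begin{lem}\label{lem:eigen}
  The space $W_k$ has a basis of vectors $x$ such that
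  \begin{equation}\label{eq:eigen}
    L^*Rx=\frac{\lambda}{d_{k+1}}\,x\quad\text{for some }\lambda\in[-2,2].
  \end{equation}
\end{lem}

\begin{proof}
  Let $x\in W_k$. Then $L^*Rx=R^*Lx$ by \eqref{eq:commute}, and $L^*Lx$, $R^*Rx$
  are multiples of $x$ by Lemma~\ref{lem:LL}. Therefore
  $L^*(R^*Lx)=R^*L^*Lx=0$ and $R^*(L^*Rx)=L^*R^*Rx=0$. So $L^*R$ restricts to a
  self-adjoint operator on $W_k$, and it remains to bound its norm.

  For $X\in W_k$, expand $L^*RX=c_{k+1}\sum_{i,j}(S_i^*T_j)X(S_i^*T_j)^*$ using
  \eqref{eq:ST}. Two of the four terms vanish, because
  $\sum_iS_i^*XS_i=\sum_jT_j^*XT_j=0$. What remains is
  \begin{equation}\label{eq:rotation}
    L^*RX=\frac{(-1)^k}{d_{k+1}}\sum_{i,j}
    \big(T_jS_i^*XT_jS_i^*+S_iT_j^*XS_iT_j^*\big)
    =\frac{(-1)^k}{d_{k+1}}(V_2^*V_1+V_1^*V_2)X,
  \end{equation}
  where $V_1X=(S_i^*XT_j)_{i,j}$ and $V_2X=(T_j^*XS_i)_{i,j}$. Since
  $\sum S_iS_i^*=\sum T_jT_j^*=\id$, the maps
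  $V_1,V_2:\B(H_k)\to\B(H_{k-1})^{\oplus N^2}$ are isometric for the
  Hilbert-Schmidt norms. Hence $L^*R$ has norm at most $2/d_{k+1}$ on $W_k$.
\end{proof}

\subsection{A mixed relation}

The next formula is a formal consequence of \eqref{eq:commute} and
\eqref{eq:LL}.

\begin{lem}\label{lem:RL}
  Let $x\in W_k$ satisfy \eqref{eq:eigen} and put $g_i=d_{i-1}/d_{k+i}$, so that
  $0\leqslant g_i\leqslant q^{k+1}$. Then, for $i\geqslant1$,
  \begin{equation}\label{eq:RL}
    R^*L^ix=\lambda g_i\,L^{i-1}x-g_ig_{i-1}\,RL^{i-2}x.
  \end{equation}
\end{lem}

\begin{proof}
  By \eqref{eq:commute}, and by \eqref{eq:LL} applied to $Rx\in\Cc_{k+1}$ and to
  $x\in\Cc_k$, we have for $j\geqslant 0$
  \begin{equation*}
    [R^*,L]L^jx=L^*L^jRx-RL^*L^jx
    =\frac{\lambda\,\eps_{k+1,j}}{d_{k+1}}L^jx-(\eps_{k+1,j}-\eps_{k,j})RL^{j-1}x.
  \end{equation*}
  The last coefficient is zero for $j=0$. Put
  $\sigma_k=\sum_{j=0}^{i-1}\eps_{k,j}$. Since $R^*x=0$,
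  \begin{equation*}
    R^*L^ix=\sum_{j=0}^{i-1}L^{i-1-j}[R^*,L]L^jx
    =\frac{\lambda\,\sigma_{k+1}}{d_{k+1}}L^{i-1}x-(\sigma_{k+1}-\sigma_k)RL^{i-2}x.
  \end{equation*}
  By \eqref{eq:dim} we have $\eps_{k,j}=d_k(d_j/d_{k+j}-d_{j-1}/d_{k+j-1})$, so
  the sum telescopes to $\sigma_k=d_kd_{i-1}/d_{k+i-1}$. Thus
  $\sigma_{k+1}=d_{k+1}g_i$ and, by \eqref{eq:dim} again,
  \begin{equation*}
    \sigma_{k+1}-\sigma_k
    =d_{i-1}\frac{d_{k+1}d_{k+i-1}-d_kd_{k+i}}{d_{k+i}d_{k+i-1}}
    =\frac{d_{i-1}d_{i-2}}{d_{k+i}d_{k+i-1}}=g_ig_{i-1}.\qedhere
  \end{equation*}
\end{proof}

\section{The key estimate}\label{sec:estimate}

\begin{thm}[Freslon--Vergnioux]\label{thm:key}
  Let $N\geqslant3$ and $k,n\in\N$. There is a constant $K$, depending only on
  $N$, $k$ and $n$, such that for all $x\in\Cc_k$, $y\in\Cc_n\cap A^\perp$ and
  $l,l'\in\N$,
  \begin{equation*}
    |\langle\chi_lx,y\chi_{l'}\rangle|\leqslant Kq^{\max(l,l')}\|x\|_2\|y\|_2.
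  \end{equation*}
  In particular \eqref{eq:FV} holds for all unit vectors $\xi',\eta'\in H_k$ and
  all orthogonal unit vectors $\xi,\eta\in H_n$.
\end{thm}

\begin{proof}
  Put $D_{l,l'}(x,y)=\langle\chi_lx,y\chi_{l'}\rangle
  =\langle\chi_lx\chi_{l'},y\rangle$. We prove that
  \begin{equation}\label{eq:goal}
    D_{l,l'}(x,y)=O(q^{\max(l,l')})
  \end{equation}
  for each fixed $x\in\Pol(O_N^+)$ and $y\in\Pol(O_N^+)\cap A^\perp$. The uniform
  constant is then obtained by expanding $x$ and $y$ in bases of the
  finite-dimensional spaces $\Cc_k$ and $\Cc_n\cap A^\perp$.

  \medskip\noindent\textbf{Step 1. Reduction to the spaces $W_k$.}
  Let $\mathcal W$ be the $\C[\chi_1]$-bimodule generated by all the $W_m$,
  $m\geqslant 1$. By definition, $W_m$ is the orthogonal complement of
  $L\Cc_{m-1}+R\Cc_{m-1}$ in $\Cc_m$. In particular it is orthogonal to
  $\chi_m=L\chi_{m-1}$, so $\mathcal W\subset A^\perp$. Moreover
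  \begin{equation*}
    \Cc_m\subset W_m+\chi_1\Cc_{m-1}+\Cc_{m-1}\chi_1+\Cc_{m-2}.
  \end{equation*}
  By induction on $m$ we get $\Pol(O_N^+)=\C[\chi_1]\oplus\mathcal W$, hence
  $\mathcal W=\Pol(O_N^+)\cap A^\perp$.

  The component of $x$ in $\C[\chi_1]$ contributes nothing to $D_{l,l'}(x,y)$.
  Multiplying $x$ or $y$ by $\chi_1$ on the left replaces $D_{l,l'}$ by
  $D_{l-1,l'}+D_{l+1,l'}$, and multiplying on the right does the same to $l'$.
  These operations preserve \eqref{eq:goal}. So it suffices to prove
  \eqref{eq:goal} for nonzero $x\in W_k$ and $y\in W_n$, where $k,n\geqslant1$
  are arbitrary. By Lemma~\ref{lem:eigen} we may assume that $x$ satisfies
  \eqref{eq:eigen}.

  \medskip\noindent\textbf{Step 2. The recurrence.}
  For $m\geqslant m_0=\max(k,n)$ put $\tau_m=\langle L^{m-k}x,R^{m-n}y\rangle$.
  Let $m\geqslant m_0+2$, $i=m-k$ and $j=m-n-1$. Take the scalar product of
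  \eqref{eq:RL} with $R^jy$. Since $R^*R^jy=(1-\eps_{n,j})R^{j-1}y$ by
  Lemma~\ref{lem:LL}, we obtain
  \begin{equation}\label{eq:recurrence}
    \tau_m=\lambda g_i\,\tau_{m-1}-g_ig_{i-1}(1-\eps_{n,j})\,\tau_{m-2}.
  \end{equation}
  As $k\geqslant1$, we have $g_i,g_{i-1}\leqslant q^2$, so that
  $|\tau_m|\leqslant2q^2|\tau_{m-1}|+q^4|\tau_{m-2}|$. Now $2q+q^2<1$ because
  $q<2/5$. Hence a bound $|\tau_m|\leqslant Cq^m$ which holds for $m=m_0$ and
  $m=m_0+1$ holds for all $m\geqslant m_0$.

  \medskip\noindent\textbf{Step 3. Back to the characters.}
  By \eqref{eq:LL}, the span of the mutually orthogonal vectors $L^ix$ is stable
  under $L+L^*$, so it contains $\chi_lx$. The same argument applies to
  $y\chi_{l'}$. Taking the fusion rules into account, we get finite expansions
  \begin{equation*}
    \chi_lx=\sum_{m\geqslant\max(k,\,l-k)}\alpha_mL^{m-k}x,\qquad
    y\chi_{l'}=\sum_{m\geqslant\max(n,\,l'-n)}\beta_mR^{m-n}y.
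  \end{equation*}
  We have $\|\chi_lx\|_2\leqslant\|\chi_l\|_2\|x\|=\|x\|$, whereas \eqref{eq:LL}
  gives
  \begin{equation*}
    \|L^ix\|_2^2=\|x\|_2^2\prod_{j=1}^i(1-\eps_{k,j})
    \geqslant\|x\|_2^2\Big(1-\sum_{j\geqslant1}q^{2j}\Big)\geqslant\frac12\|x\|_2^2.
  \end{equation*}
  Thus $|\alpha_m|\leqslant\sqrt2\|x\|/\|x\|_2$, and likewise
  $|\beta_m|\leqslant\sqrt2\|y\|/\|y\|_2$. By Step 2,
  \begin{equation*}
    |D_{l,l'}(x,y)|=\Big|\sum_m\alpha_m\overline{\beta_m}\,\tau_m\Big|
    \leqslant\frac{2C\|x\|\|y\|}{\|x\|_2\|y\|_2}\sum_{m\geqslant\max(l-k,\,l'-n)}q^m,
  \end{equation*}
  which proves \eqref{eq:goal}.
\end{proof}

\section{The radial subalgebra}\label{sec:radial}

The passage from Theorem~\ref{thm:key} to the structure of $A$ is standard. We
include it in a form condensed from \cite[Section~5]{FV}. By Step 1 above,
$\mathcal W=\Pol(O_N^+)\cap A^\perp$ is dense in $L^2(M)\ominus L^2(A)$.

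\subsection{The mixing property, maximal abelianness and singularity}

\begin{thm}\label{thm:mixing}
  For $N\geqslant 3$ the subalgebra $A$ is mixing: if $x,y\in A^\perp$ and $(v_i)$
  is a sequence of unitaries of $A$ tending weakly to $0$, then
  $\|\E(y^*v_ix)\|_2\to0$.
\end{thm}

\begin{proof}
  For $x,y\in\mathcal W$, the bounded operator $a\mapsto\E(y^*ax)$ on $L^2(A)$ has
  entries $D_{l,l'}(x,y)$ in the basis of characters. By Theorem~\ref{thm:key} it
  is Hilbert-Schmidt, so it maps weakly null sequences to norm null sequences.
  For $x,y\in A^\perp$ and $x_0,y_0\in\mathcal W$ we have
  \begin{equation*}
    \|y^*v_ix-y_0^*v_ix_0\|_2\leqslant\|y\|\|x-x_0\|_2+\|y-y_0\|_2\|x_0\|.
  \end{equation*}
  Choosing first $x_0$ and then $y_0$ makes this arbitrarily small, uniformly in
  $i$.
\end{proof}

\begin{cor}
  For $N\geqslant 3$ the subalgebra $A$ is maximal abelian and singular in $M$.
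\end{cor}

\begin{proof}
  Let $w\in M$ be a unitary with $wAw^*\subset A$, and write $w=a+z$ with
  $a=\E(w)$. As $A$ is diffuse, it contains a weakly null sequence of unitaries
  $(v_i)$. Then
  \begin{equation*}
    wv_iw^*=\E(wv_iw^*)=av_ia^*+\E(zv_iz^*).
  \end{equation*}
  Since $\|av_ia^*\|_2\leqslant\|a\|_2$, Theorem~\ref{thm:mixing} gives
  $1\leqslant\|a\|_2$. But $\|a\|_2^2+\|z\|_2^2=1$, so $w\in A$. This applies in
  particular to the unitaries of $A'\cap M$, hence $A'\cap M=A$.
\end{proof}

\subsection{The spectral measure}

Let $F$ be the joint projection-valued measure, on $[-2,2]^2$, of left and right
multiplication by $\chi_1$ on $L^2(M)\ominus L^2(A)$. The spectral measure of $A$
is the measure class $[\nu]$ with the same null sets as $F$. The method below is
that of \cite{DM, FV}.

\begin{thm}
  For $N\geqslant 3$, the class $[\nu]$ is that of the Lebesgue measure on
  $[-2,2]^2$.
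\end{thm}

\begin{proof}
  Let $x\in\mathcal W$ be nonzero and put $\mu_x=\langle F(\cdot)x,x\rangle$. By
  Theorem~\ref{thm:key}, the series
  \begin{equation*}
    f(s,s')=\sum_{l,l'}D_{l,l'}(x,x)\,U_l(s/2)\,U_{l'}(s'/2)
  \end{equation*}
  converges uniformly on $[-2,2]^2$. The measures $\mu_x$ and
  $f\cdot(\gamma\otimes\gamma)$ both give $U_l(s/2)U_{l'}(s'/2)$ the integral
  $D_{l,l'}(x,x)$, so they are equal. Moreover
  \begin{equation*}
    \sin\theta\,\sin\theta'\,f(2\cos\theta,2\cos\theta')
    =\sum_{l,l'}D_{l,l'}(x,x)\sin((l+1)\theta)\sin((l'+1)\theta').
  \end{equation*}
  This function is real analytic on $\mathbb R^2$ because its Fourier
  coefficients are $O(q^{(l+l')/2})$, and it is nonzero because
  $D_{0,0}(x,x)=\|x\|_2^2$. Hence $f\neq0$ almost everywhere and $\mu_x$ is
  equivalent to the Lebesgue measure. The result follows from the density of
  $\mathcal W$.
\end{proof}

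It follows that $L^2(M)\ominus L^2(A)$ embeds in a multiple of the coarse
$A$-$A$-bimodule. One also recovers the fact that $M$ is a factor \cite{VV}.
Indeed, a central element lies in $A$, so it has the form $\varphi(\chi_1)$, and
centrality forces $\varphi(s)=\varphi(s')$ for almost every $(s,s')$.

\subsection{Concluding remarks}

So far we have only applied the triangle inequality to \eqref{eq:recurrence}.
Comparing it with the Chebyshev recurrence gives the exact rate of decay.

\begin{prop}
  In Theorem~\ref{thm:key} one can replace $q^{m}$, where $m=\max(l,l')$, by
  $(m+1)q^{2m}$. For $k=n=1$ this rate cannot be improved.
\end{prop}

\begin{proof}
  In Step 2, write $\tau_m=g_1\cdots g_{m-k}\,p_m$ and
  $\delta_r=\eps_{n,r-n+1}=O(q^{2r})$. Then \eqref{eq:recurrence} becomes
  \begin{equation}\label{eq:cheb}
    p_m-\lambda p_{m-1}+p_{m-2}=\delta_{m-2}\,p_{m-2}\qquad(m\geqslant m_0+2).
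  \end{equation}
  By variation of constants,
  \begin{equation*}
    p_m=U_{m-m_0-1}(\tfrac\lambda2)\,p_{m_0+1}-U_{m-m_0-2}(\tfrac\lambda2)\,p_{m_0}
    +\sum_{r=m_0}^{m-2}U_{m-2-r}(\tfrac\lambda2)\,\delta_r\,p_r.
  \end{equation*}
  Since $\lambda\in[-2,2]$, the numbers $b_m=|p_m|/m$ satisfy
  $b_m\leqslant C+\sum_{m_0\leqslant r<m}r\delta_rb_r$ for some constant $C$. By
  induction $b_m\leqslant C\prod_{m_0\leqslant r<m}(1+r\delta_r)$, which is
  bounded. Hence $\tau_m=O(mq^{2m})$, and Steps 1 and 3 apply unchanged with this
  rate.

  For the lower bound take $x=y=u_{12}-u_{21}\in W_1$. When $k=1$, the sum in
  \eqref{eq:rotation} is twice the transpose of $X$, so $\lambda=2$. Thus
  $p_1=\|x\|_2^2$ and $p_2=2\|x\|_2^2$. By induction, \eqref{eq:cheb} shows that
  $(p_m)$ is positive and convex, so $p_m\geqslant m\|x\|_2^2$. Next, $\chi_lx$
  and $x\chi_{l+2}$ have only the degree $l+1$ in common. By \eqref{eq:LL} and the
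  recurrence for characters, their components in this degree are $L^lx$ and
  $-(\eps_{1,1}+\dots+\eps_{1,l+1})R^lx$. Since $\eps_{1,1}=1/d_2$ and
  $g_1\cdots g_l=N/(d_ld_{l+1})$, we get
  \begin{equation*}
    |D_{l,l+2}(x,x)|\geqslant\frac{\tau_{l+1}}{d_2}
    \geqslant\frac{N(l+1)}{d_2d_ld_{l+1}}\|x\|_2^2,
  \end{equation*}
  and the right-hand side is of order $(l+1)q^{2l}$.
\end{proof}

Finally, it is noted in \cite{FV} that the results extend to the other free
orthogonal quantum groups of Kac type with $N\geqslant3$, given by a unitary
matrix $Q$ with $Q\overline Q=\pm1$. The present proof of Theorem~\ref{thm:key}
covers them too. In that case $t=\sum e_i\otimes Qe_i=\pm\sum Qe_i\otimes e_i$,
and \eqref{eq:wenzl} holds up to the signs of the terms with $l<n$. If $S_i'$,
$T_i'$ denote the creation operators of the orthonormal basis $(Qe_i)$, then
\eqref{eq:ST} becomes
\begin{equation*}
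  T_i^*T_j=\delta_{ij}-c_nT_i'T_j^{\prime*},\qquad
  S_i^*T_j=T_jS_i^*\pm d_n^{-1}S_i'T_j^{\prime*}.
\end{equation*}
The formulas for $L$ and $R$ hold in any orthonormal basis, so
Lemma~\ref{lem:LL} is unaffected. In Lemma~\ref{lem:eigen} one takes
$V_1X=(S_i^*XT_j')_{i,j}$ and $V_2X=(T_j^*XS_i')_{i,j}$. The rest of the proof,
and the deduction of the properties of $A$, are the same.

\end{document}
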